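\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Secretary Problems: A Short Proof of the Power of a Single Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent numbers with unknown distributions arrive in random order, and we hold one sample from each distribution. We want to stop at the largest number. Nuti and Vondr\'ak [SODA 2023] showed that comparisons suffice to do this with probability $0.5009$, and that they cannot guarantee more than $\gamma\simeq 0.5024$. Li [2026] recently attained $\gamma$ with a computer-assisted proof.

We give a short, self-contained proof of both bounds, with the tight constant $\gamma$. Our algorithm adds a geometric random penalty to the rank of any number that is smaller than its own sample. With this penalty, the comparison between an arbitrary instance and the i.i.d.\ instance comes down to one application of Jensen's inequality.
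\end{abstract}

\section{Introduction}

The secretary problem asks us to stop at the largest of $n$ randomly ordered numbers. With no prior information, the best guarantee is $1/e$. If the numbers are independent and their distributions are known, it rises to about $0.5801$ \cite{Nuti}. For the prophet inequality, Rubinstein, Wang and Weinberg \cite{RWW} showed that one sample per distribution gives the same guarantee as the distributions themselves. The corresponding question for the secretary problem leads to two models.

\begin{itemize}
\item \emph{The single sample secretary problem:} For $1\le k\le n$, the numbers $X_k$ and $Y_k$ are drawn from an unknown distribution $\mathcal D_k$, all independently. We are shown the samples $Y_1,\dots,Y_n$. The pairs $(k,X_k)$ then arrive in uniformly random order, and each must be accepted or rejected on arrival. We succeed if the one number we accept is the largest $X_k$.
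\item \emph{The two-sided Game of Googol:} An adversary writes a number on each side of $n$ cards. The cards are laid out in uniformly random order, and an independent fair coin decides which side of each card faces up. We read the face-up numbers and then turn the cards over in order, stopping when we choose. We succeed if we stop at the largest of the numbers that started face-down.
\end{itemize}

We may assume that all $2n$ numbers are distinct, by breaking ties with independent random labels. Conditioning on the unordered pairs $\{X_k,Y_k\}$ turns the first problem into the second. So a guarantee for the game is also a guarantee for the single sample problem.

Correa, Cristi, Epstein and Soto \cite{CCES} introduced the game and achieved $0.4529$. Nuti and Vondr\'ak \cite{NV} achieved $0.5009$ with their \emph{block-rank} algorithm. They also observed that no comparison-based algorithm can beat the value $\gamma\simeq0.5024$ of the i.i.d.\ case, found by Campbell and Samuels \cite{CS} (see also \cite{CCFOT,DLPV}). Their lower bound rests on an inductive comparison of order statistics, a further case analysis, and a numerical balancing of error terms.

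Li \cite{Li} closed the gap. Li's algorithm is stricter with a face-down number that is smaller than the other side of its card. This destroys a monotonicity property of block-rank. The analysis uses a bound for non-monotone thresholds, a reduction to a two-parameter family of inequalities, two superharmonic potentials, and $24$ cases verified by computer.

\subsection{Our contributions}

For $j\ge0$ and $0\le y\le1$, let
\begin{equation}\label{eq:h}
h_j(y)=\sum_{i\ge1}\binom{i+j}{i}\frac{(y/2)^i}{i}=\int_0^{y/2}\frac{(1-v)^{-j-1}-1}{v}\,dv .
\end{equation}
Writing $z^+=\max(z,0)$, the Campbell--Samuels constant is
\[
\gamma=\sum_{j\ge0}2^{-j-1}\int_0^1\bigl(1-h_j(y)\bigr)^+dy\simeq0.5024 .
\]
We take this series as the definition of $\gamma$. We prove the main theorem of \cite{NV} in the sharp form due to Li.

\begin{theorem}\label{thm:main}
There is an algorithm, using only pairwise comparisons between the numbers, that succeeds with probability greater than $\gamma>0.5009$ on every instance of the two-sided Game of Googol, and therefore on every instance of the single sample secretary problem.

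In neither problem can an algorithm that uses only pairwise comparisons guarantee, for all $n$, a constant greater than $\gamma$.
\end{theorem}

The proof uses no outside results and no computer verification. Since the theorem holds for all distributions, it also contains the no-superstars theorem of \cite{NV}. We do not treat their adversarial order result.

Several ingredients are borrowed. The block-rank algorithm, and its analysis through the last two records, come from \cite{NV}. The idea of being stricter with the smaller side of a card is Li's. Like Li's algorithm, and unlike block-rank, ours therefore compares the two sides of the current card. Li also charges the effect of a card to the position of its smaller side, and uses potentials for the lattice walk that appears below. Scanning the $2n$ numbers in decreasing order is a standard device \cite{RWW,CCES}.

What is new is the \emph{way} in which we are stricter. We add a geometric penalty to the rank, and we read that penalty off the arrival time of the previous record. Reading it off this time keeps the algorithm monotone, so its success probability has an exact formula. Making it geometric reduces the effect of each card to a gap in Jensen's inequality, which is nonnegative whenever the thresholds are convex. Finally, we show that the optimal thresholds are convex.

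\subsection{Organization}
Section~\ref{sec:RO} proves the negative result and analyzes our algorithm for any convex sequence of thresholds. Section~\ref{sec:thresholds} shows that the optimal thresholds are convex, and checks that $\gamma>0.5009$.

\section{The random order variant}\label{sec:RO}

A face-down number is a \emph{record} if it exceeds all the face-down numbers that arrived before it. Its \emph{rank} is the number of face-up numbers, out of all $n$, that exceed it. Both halves of the proof use the quantity
\[
D(x)=\ind[x\text{ is the last record}]-\ind[x\text{ is the second last record}].
\]
The last record is the largest face-down number. So if an algorithm accepts only records, then
\begin{equation}\label{eq:identity}
\ind[\text{success}]=\sum_{x}D(x)\,\ind[\text{the algorithm stops at or before }x],
\end{equation}
where $x$ runs over the records. Indeed, the sum is $1$ if we stop at the last record, $1-1$ if we stop earlier, and $0$ if we never stop.

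\paragraph{Negative result.}
The bound follows from \cite{CS}, as noted in \cite{NV}. For completeness we give a direct proof, by the usual one-step look-ahead comparison (cf.\ \cite{Ferguson}).

Let all the $X_k$ and $Y_k$ be independent and uniform on $[0,1]$, with the $X_k$ face-down. By symmetry, we may let them arrive in the order $X_1,\dots,X_n$. We may also assume that the algorithm accepts only records. Let $\mathcal F_k$ be generated by the algorithm's coins and the relative order of $Y_1,\dots,Y_n,X_1,\dots,X_k$. Let $A_{k,j}$ be the event that $X_k$ is a record of rank $j$.

The positions of the future numbers among those already seen are independent of $\mathcal F_k$. Hence $\E[D(X_k)\mid\mathcal F_k]$ is constant on each $A_{k,j}$, and it vanishes if $X_k$ is not a record. Since $\mathcal F_k$ determines whether we have stopped by step $k$, \eqref{eq:identity} gives
\[
\Pr[\text{success}]\le\sum_{k,j}\bigl(\E[D(X_k)\ind_{A_{k,j}}]\bigr)^+ .
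\]
Put $\ell=n-k$. The probability that $A_{k,j}$ holds and exactly $i$ later numbers exceed $X_k$ is $\frac1{2n}\binom nj\binom\ell i/\binom{2n-1}{i+j}$. Given this, $X_k$ is the last record if $i=0$, and it is the second last with probability $1/i$ if $i\ge1$. Therefore
\[
\Pr[\text{success}]\le\frac12\sum_{j=0}^n\int_0^1g_{n,j}(y)^+dy,
\qquad
g_{n,j}(y)=\frac{\binom nj}{\binom{2n-1}{j}}-\sum_{i=1}^{\lfloor yn\rfloor}\frac1i\cdot\frac{\binom nj\binom{\lfloor yn\rfloor}{i}}{\binom{2n-1}{i+j}} .
\]
As $n\to\infty$, the ratio of binomial coefficients with index $i$ tends to $\binom{i+j}{i}2^{-i-j}y^i$. By Fatou's lemma, $\limsup_n g_{n,j}(y)\le2^{-j}(1-h_j(y))$. Also $g_{n,j}\le(2/3)^j$ for $n\ge2$. By the reverse Fatou lemma, our upper bound has limit superior at most $\gamma$. This proves the second part of Theorem~\ref{thm:main}.

\paragraph{Positive result.}
Fix thresholds $1=c_0\ge c_1\ge c_2\ge\cdots>0$ that are \emph{convex}, meaning that $c_{j-1}+c_{j+1}\ge2c_j$ for all $j\ge1$. We will show that the algorithm below succeeds with probability greater than
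\[
\Gamma(c)=\sum_{j\ge0}2^{-j-1}\int_0^{c_j}\bigl(1-h_j(y)\bigr)\,dy .
\]
Call the larger number on each card \emph{high} and the smaller one \emph{low}. A low face-down number has rank at least $1$. Throughout, $R$ is a geometric random variable with $\Pr[R=r]=2^{-r-1}$ for $r\ge0$, so that $\E R=1$.

\paragraph{The penalized block-rank algorithm.}
Draw $n$ independent uniform times in $(0,1)$ and assign them to the cards in increasing order. Since the cards are randomly ordered, their times are independent and uniform, and independent of which sides face up.

Suppose a record of rank $j$ arrives at time $t$. Let $s$ be the time of the previous record; if there is none, draw $s$ uniformly from $(0,t)$. The \emph{penalty} of the record is
\[
r=\begin{cases}0&\text{if it is high},\\ \lfloor\log_2(t/s)\rfloor&\text{if it is low}.\end{cases}
\]
The record is \emph{special} if $t\ge1-c_{j+r}$. The algorithm accepts the first special record.

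\medskip
The algorithm looks at the numbers only through comparisons. If all penalties were zero, it would be the block-rank algorithm of \cite{NV}. We first check that the penalties preserve monotonicity.

\begin{lemma}\label{lem:monotone}
Every record that follows a special record is special.
\end{lemma}

\begin{proof}
Put $\tau_j=1-c_j$. This sequence is nondecreasing and concave, with $\tau_0=0$. Consider a special record at time $s$, and let the next record have time $t$, rank $j$ and penalty $r$. The earlier record is smaller, so its rank is at least $j$, and hence $s\ge\tau_j$. If $r=0$, then $t>s\ge\tau_j$ and we are done. Otherwise the new record is low, so $j\ge1$, and concavity gives
\[
\tau_{j+r}\le\frac{j+r}{j}\,\tau_j\le2^r\tau_j\le2^rs\le t.\qedhere
\]
\end{proof}

This lets us write the success probability as a sum with one term for each face-down number. Define
\[
f(0,j)=c_j,\qquad f(i,j)=-\frac{c_j^{\,i+1}}{i(i+1)}\quad(i\ge1).
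\]
Let $a_1>\dots>a_{2n}$ be the numbers on the cards. Let $I_m$ and $J_m$ count the face-down and face-up numbers among $a_1,\dots,a_m$. Give $a_m$ the weight
\[
w_m=\begin{cases}
0&\text{if $a_m$ is face-up},\\
f(I_{m-1},J_{m-1})&\text{if $a_m$ is face-down and high},\\
\E_R\,f(I_{m-1},J_{m-1}+R)&\text{if $a_m$ is face-down and low}.
\end{cases}
\]

\begin{lemma}\label{lem:formula}
The algorithm succeeds with probability $\sum_{m=1}^{2n}\E w_m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monotone}, the algorithm stops at or before a record exactly when that record is special. Condition on which sides face up. By \eqref{eq:identity}, it suffices to show that $\E\bigl[D(a_m)\ind[a_m\text{ is special}]\bigr]=w_m$ for each face-down $a_m$.

Write $(i,j)=(I_{m-1},J_{m-1})$, and condition on the time $t=1-y$ of $a_m$. If $i=0$, then $a_m$ is the last record. If $i\ge1$, it is not the last record. It is the second last exactly when the $i$ larger face-down numbers all arrive after it, with the largest of them first. This has probability $y^i/i$.

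Now condition also on the times of these larger numbers, all later than $t$, and on the set of smaller face-down numbers that arrive before $t$. If this set is nonempty, the previous record is its largest member, whose time is uniform in $(0,t)$. If it is empty, $s$ is uniform in $(0,t)$ by definition. In both cases $s/t$ is uniform in $(0,1)$, so a low number has a penalty distributed as $R$.

With penalty $r$, the number $a_m$ is special exactly when $y\le c_{j+r}$. Integrating $1$ (if $i=0$) or $-y^i/i$ (if $i\ge1$) over this range gives $f(i,j+r)$.
\end{proof}

To bound this sum, we compare it with an endless list of high numbers, each face-down with probability $\frac12$ independently. Starting from counts $(i,j)$, the expected total weight of such a list is
\[
V(i,j)=\sum_{p,q\ge0}\binom{p+q}{p}2^{-p-q-1}f(i+p,j+q).
\]
For each $p$, the coefficients sum to $1$ over $q$. So the series converges absolutely and $|V|\le2$. We need three facts about $V$.

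\paragraph{Fact 1.} $V(0,0)=\Gamma(c)$. To see this, substitute \eqref{eq:h} into $\Gamma(c)$ and integrate term by term.

\paragraph{Fact 2.} Pascal's identity gives
\begin{equation}\label{eq:step}
V(i,j)=\tfrac12\bigl(f(i,j)+V(i+1,j)\bigr)+\tfrac12V(i,j+1).
\end{equation}
Repeatedly expanding the last term gives
\begin{equation}\label{eq:jump}
V(i,j)=\E f(i,j+R)+\E V(i+1,j+R).
\end{equation}

\paragraph{Fact 3.} For $i\ge1$, the sequence $V(i,\cdot)$ is negative and concave. Indeed, powers of a positive convex sequence are convex, so $f(i',\cdot)$ is negative and concave for every $i'\ge1$. The sequence $V(i,\cdot)$ is a positive combination of shifts of these.

\medskip
The next lemma is the heart of the proof. It also explains the choice of penalty: the weight of a low number is the first term on the right of \eqref{eq:jump}.

\begin{lemma}\label{lem:jensen}
For $1\le m\le2n$, we have $\E\bigl[w_m+V(I_m,J_m)-V(I_{m-1},J_{m-1})\bigr]\ge0$.
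\end{lemma}

\begin{proof}
Condition on the orientation of every card except the one carrying $a_m$. If $a_m$ is high, this fixes $(I_{m-1},J_{m-1})$, and the expectation is zero by \eqref{eq:step}.

Suppose that $a_m$ is low, so the other side of its card is among $a_1,\dots,a_{m-1}$. Let $i$ and $j$ count the face-down and face-up numbers among the remaining $m-2$ of these. Whichever way the card lies, $(I_m,J_m)=(i+1,j+1)$. With probability $\frac12$, the number $a_m$ is face-down, the previous counts are $(i,j+1)$, and $w_m=\E f(i,j+1+R)$. Otherwise the previous counts are $(i+1,j)$ and $w_m=0$. So the expectation is
\begin{align*}
&V(i+1,j+1)+\tfrac12\E f(i,j+1+R)-\tfrac12V(i,j+1)-\tfrac12V(i+1,j)\\
&\qquad=V(i+1,j+1)-\tfrac12\E V(i+1,j+1+R)-\tfrac12V(i+1,j)\\
&\qquad=V(i+1,j+1)-\E V(i+1,j+R).
\end{align*}
The first equality is \eqref{eq:jump}. The second holds because $R$ is $0$ with probability $\frac12$, and is otherwise distributed as $1+R$. Since $\E R=1$ and $V(i+1,\cdot)$ is concave, the last line is nonnegative by Jensen's inequality.
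\end{proof}

Summing Lemma~\ref{lem:jensen} over $m$, and using Lemma~\ref{lem:formula} with Facts 1 and 3, we conclude that
\begin{equation}\label{eq:final}
\Pr[\text{success}]\ge V(0,0)-V(n,n)>\Gamma(c).
\end{equation}

\section{The optimal thresholds}\label{sec:thresholds}

The function $h_j(y)$ increases in both $j$ and $y$, and $h_j(0)=0$. So $\Gamma(c)\le\gamma$ for all thresholds, with equality for
\[
c_j=\max\{y\in[0,1]:h_j(y)\le1\}.
\]
This sequence is positive and nonincreasing, and $c_0=1$ because $h_0(1)=\ln2<1$. By \eqref{eq:final}, the guarantee of $\gamma$ in Theorem~\ref{thm:main} follows from the next lemma. (The lower bound on $c_{j+1}$ in its proof also appears in \cite{Li}.)

\begin{lemma}\label{lem:convex}
The optimal thresholds are convex.
\end{lemma}

\begin{proof}
Fix $j\ge1$ and put $\eta=1/(j+2)$. It suffices to show that $c_{j+1}\ge(1-\eta)c_j$ and $c_{j-1}\ge(1+\eta)c_j$.

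The first term of the series \eqref{eq:h} shows that $c_j/2\le1/(j+1)$. So for $0\le v\le c_j/2$ we have $j\eta\le1-v$, and Bernoulli's inequality gives
\begin{align*}
\bigl(1-(1-\eta)v\bigr)^{j+2}&\ge(1-v)^{j+2}\Bigl(1+\frac{(j+2)\eta v}{1-v}\Bigr)=(1-v)^{j+1},\\
\bigl(1-(1+\eta)v\bigr)^{j}&\ge(1-v)^{j}\Bigl(1-\frac{j\eta v}{1-v}\Bigr)\ge(1-v)^{j+1}.
\end{align*}
Rescaling the variable in the integral \eqref{eq:h}, we find that $h_{j+1}((1-\eta)c_j)$ and $h_{j-1}((1+\eta)c_j)$ are both at most $h_j(c_j)\le1$.

It remains to check that $(1+\eta)c_j\le1$. This holds because $\eta\le\frac13$ and $c_j\le c_1<\frac34$, the last bound coming from $h_1(\frac34)=\ln\frac85+\frac35>1$.
\end{proof}

\paragraph{Checking the constant.}
The inequality $\gamma>0.5009$ can be confirmed by hand. Take $c=(1,\,0.7,\,0.5,\,0.3,\,0.3,\dots)$, which is close to the choice in \cite{NV}. By \eqref{eq:h}, we have $\sum_j2^{-j-1}(1-h_j(y))=1+\ln(1-y)$, and the functions $1-h_0$, $1-h_1$, $1-h_2$ have antiderivatives
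\[
B_0(y)=-(2-y)\ln\bigl(1-\tfrac y2\bigr),\qquad
B_1(y)=y+y\ln\bigl(1-\tfrac y2\bigr),\qquad
B_2(y)=B_1(y)-\frac{y^2}{2(2-y)}.
\]
Splitting each integral at $0.3$ gives
\begin{align*}
\gamma\ge\Gamma(c)&=-0.7\ln0.7+\sum_{j=0}^2 2^{-j-1}\bigl(B_j(c_j)-B_j(0.3)\bigr)\\
&>0.24967+0.20843+0.03680+0.00600=0.5009 .
\end{align*}
This completes the proof of Theorem~\ref{thm:main}. These explicit thresholds are themselves convex, so the bound $0.5009$ of \cite{NV} follows from \eqref{eq:final} even without Lemma~\ref{lem:convex}.

\begin{thebibliography}{9}

\bibitem{CS} G.~Campbell and S.~M.~Samuels. Choosing the best of the current crop. \emph{Advances in Applied Probability} 13(3):510--532, 1981.

\bibitem{CCES} J.~Correa, A.~Cristi, B.~Epstein and J.~A.~Soto. The two-sided game of Googol and sample-based prophet inequalities. \emph{SODA 2020}, 2066--2081.

\bibitem{CCFOT} J.~Correa, A.~Cristi, L.~Feuilloley, T.~Oosterwijk and A.~Tsigonias-Dimitriadis. The secretary problem with independent sampling. \emph{SODA 2021}, 2047--2058.

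\bibitem{DLPV} P.~D\"utting, S.~Lattanzi, R.~Paes Leme and S.~Vassilvitskii. Secretaries with advice. \emph{EC 2021}, 409--429.

\bibitem{Ferguson} T.~S.~Ferguson. The sum-the-odds theorem with application to a stopping game of Sakaguchi. \emph{Mathematica Applicanda} 44(1), 2016.

\bibitem{Li} D.~Li. Exact tightness for single-sample max-prob prophet secretary and the two-sided game of Googol. arXiv:2611.40588, 2026.

\bibitem{Nuti} P.~Nuti. The secretary problem with distributions. \emph{IPCO 2022}, 429--439.

\bibitem{NV} P.~Nuti and J.~Vondr\'ak. Secretary problems: The power of a single sample. \emph{SODA 2023}. arXiv:2208.09159.

\bibitem{RWW} A.~Rubinstein, J.~Z.~Wang and S.~M.~Weinberg. Optimal single-choice prophet inequalities from samples. \emph{ITCS 2020}, 60:1--60:10.

\end{thebibliography}

\end{document}
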